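\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,cite,fullpage}

\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\title{Collider Bounds on Non-Standard Neutrino Interactions
from Any Number of Leptoquarks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Collider bounds on non-standard neutrino interactions (NSIs) are usually derived for one mediator at a time, which leaves room for cancellations and for dimension-8 effects. We remove this restriction for leptoquarks. For any number of scalar and vector leptoquarks, with arbitrary couplings and Higgs-induced mixing, we derive two tree-level inequalities between the NSIs and the Drell-Yan rate, both with optimal constants. First, no tuning can reduce the rate below a calculable fraction of the contact-interaction prediction. For heavy states this fraction is $1/16$. Second, the part of the NSI that is not shared by charged leptons is suppressed by $\Delta/s$ relative to the Drell-Yan amplitude, where $\Delta$ is the electroweak splitting of the squared masses. The second inequality holds even in the presence of arbitrary $Z'$ bosons. For masses above 2~TeV and $\Delta\le v^2$, a leading-order recast of ATLAS data limits this part to about $5\times10^{-4}$ for electron and muon neutrinos. This is at least seven times below the neutrino limits and is comparable to the reach of the DUNE near detector, which we re-evaluate for chiral couplings.
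\end{abstract}

\section{Introduction}

Heavy particles that couple to leptons and quarks show up in neutrino experiments as non-standard interactions (NSIs)~\cite{Wolfenstein,Farzan}. We write the neutral-current NSIs together with their charged-lepton counterparts,
\begin{equation}\label{eq:L}
\cL=-\frac{2}{v^2}\sum_{\alpha,\beta,q}\Bigl[
\epsilon^{q}_{\alpha\beta}(\bar\nu_\alpha\gamma^\mu P_L\nu_\beta)(\bar q\gamma_\mu q)
+\hat\epsilon^{\,q}_{\alpha\beta}(\bar\ell_\alpha\gamma^\mu P_L\ell_\beta)(\bar q'\gamma_\mu q')\Bigr].
\end{equation}
Here $v=246$~GeV and $q\in\{u_L,d_L,u_R,d_R\}$. The quark $q'$ is obtained from $q$ by reversing weak isospin, so that $u_L\leftrightarrow d_L$ while $u_R$ and $d_R$ are unchanged. Quark mixing is neglected. Gauge-invariant four-fermion operators of dimension 6 give $\epsilon=\hat\epsilon$, which ties NSIs to Drell-Yan production and to other charged-lepton processes. Recent analyses at this order are Refs.~\cite{Coloma24,Cherchiglia}.

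At the LHC the mediator cannot always be integrated out. Freitas and Low~\cite{FL} therefore compared neutrino experiments and colliders in a set of single-mediator models (see also Ref.~\cite{Babu19}). They found colliders to be more sensitive, except possibly for a muon-philic leptoquark and for a heavy neutral lepton that mixes with $\nu_e$.

There are two ways in which a larger model might escape such a conclusion. Different mediators may cancel in the Drell-Yan amplitude. Operators of dimension 8 with Higgs fields may also generate $\epsilon\neq\hat\epsilon$~\cite{Berezhiani,Gavela,Antusch}. Ref.~\cite{FL} examined one tuned pair of leptoquarks numerically and found that it does not escape. Mono-jet searches apply regardless of $\hat\epsilon$, but for contact interactions they reach only the percent level~\cite{Friedland,Babu20,Liu}.

Several earlier ideas are relevant to a general treatment. Ref.~\cite{Bergmann} limited the difference between neutrino and charged-lepton couplings through the mass splitting in a multiplet. Davidson and Sanz~\cite{DS} argued by power counting that dimension-8 NSIs come with derivative operators for charged leptons. Such operators modify the Drell-Yan angular distribution~\cite{Alioli}, and positivity prevents different states from cancelling in them~\cite{Fuks,Li}. We are not aware of a bound on NSIs that holds for an arbitrary mediator spectrum without an expansion in the collision energy.

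In this paper we derive such bounds for all tree-level leptoquark models. We go beyond the studies above by \emph{(a)} allowing any number of multiplets with any couplings and mixing, \emph{(b)} working to all orders in $s/M^2$ and $v^2/M^2$, where $M$ is the mass scale, and \emph{(c)} obtaining the best possible constants. The underlying observation is that scalar and vector leptoquarks enter the Drell-Yan amplitude with opposite signs, but also in opposite channels. They can cancel at one angle, but their slopes in the angle always add.

Sections~\ref{sec:nu} and~\ref{sec:coll} collect the input from neutrino experiments and colliders. The bound on the full NSI is derived in section~\ref{sec:models}, and the bound on $\epsilon-\hat\epsilon$ in section~\ref{sec:dim8}. Section~\ref{sec:summ} summarizes the results. All numbers follow from closed formulas and the stated inputs, without simulation.

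\section{Neutrino experiments}\label{sec:nu}

\subsection{Current neutrino data}

Oscillation and coherent scattering data limit the flavor-diagonal vector NSIs to about $0.04$--$0.05$~\cite{Coloma23}. For muon neutrinos, NuTeV gives the tighter ranges of Tab.~\ref{tab:nu}~\cite{Davidson}. We use both in the 95\% C.L.\ form compiled in Ref.~\cite{FL}.

\subsection{Future neutrino data}\label{sec:dune}

For leptoquarks, Ref.~\cite{FL} uses the DUNE near detector (ND) projection of Ref.~\cite{Abbaslu} for a purely axial NSI. A leptoquark, however, generates a chiral NSI, whose vector and axial parts have equal size. We therefore repeat the projection for chiral couplings.

Neglecting target-mass terms, the neutral-current cross sections are~\cite{Abbaslu}
\begin{equation}\label{eq:dis}
\sigma_{\nu,\bar\nu}\propto\sum_{f=u,d,s}\bigl[2(L_f^2+R_f^2)\,f^+\pm(L_f^2-R_f^2)\,f^-\bigr].
\end{equation}
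Here $L_f$ and $R_f$ are the Standard Model (SM) couplings, with $s_W^2=0.231$, plus the NSIs, and $f^\pm=\int dz\,z\,[f(z)\pm\bar f(z)]$. Table~II of Ref.~\cite{Abbaslu} gives, for argon,
\begin{equation}
u^+=0.263,\quad d^+=0.279,\quad s^+=0.033,\quad u^-=0.197,\quad d^-=0.214,\quad s^-=0 .
\end{equation}
Their Table~IV lists $1.98\times10^8$ neutrino and $0.885\times10^8$ antineutrino events for the CP-optimized flux, with backgrounds of 65\%. The relative statistical errors are thus $e_\nu=9.1\times10^{-5}$ and $e_{\bar\nu}=1.37\times10^{-4}$.

With $k_{\nu,\bar\nu}=\partial\ln\sigma_{\nu,\bar\nu}/\partial\epsilon$, the 95\% C.L.\ reach for a fixed and for a free common normalization is, respectively,
\begin{equation}\label{eq:reach}
\frac{1.96}{\sqrt{k_\nu^2/e_\nu^2+k_{\bar\nu}^2/e_{\bar\nu}^2}}
\qquad\text{and}\qquad
\frac{1.96\sqrt{e_\nu^2+e_{\bar\nu}^2}}{|k_\nu-k_{\bar\nu}|}.
\end{equation}
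At this level of statistics a 10\% efficiency error is equivalent to a free normalization. As a check, for purely axial NSIs Eq.~\eqref{eq:reach} gives $1.1\times10^{-4}$ and $7.2\times10^{-4}$ for up quarks, and $1.0\times10^{-4}$ and $3.7\times10^{-3}$ for down quarks. All four values are within about 10\% of those in Tab.~2 of Ref.~\cite{FL}.

\begin{table}[t]
\centering
\begin{tabular}{cccccc}
\hline
 & NuTeV & $k_\nu$ & $k_{\bar\nu}$ & DUNE, fixed norm. & DUNE, free norm.\\
\hline
$\epsilon^{u_L}_{\mu\mu}$ & $[-0.004,0.004]$ & $2.03$ & $1.69$ & $0.8\times10^{-4}$ & $9.5\times10^{-4}$\\
$\epsilon^{d_L}_{\mu\mu}$ & $[-0.004,0.004]$ & $-2.65$ & $-2.16$ & $0.6\times10^{-4}$ & $6.6\times10^{-4}$\\
$\epsilon^{u_R}_{\mu\mu}$ & $[-0.010,0.004]$ & $-0.41$ & $-1.65$ & $1.5\times10^{-4}$ & $2.6\times10^{-4}$\\
$\epsilon^{d_R}_{\mu\mu}$ & $[-0.010,0.018]$ & $0.21$ & $0.88$ & $2.9\times10^{-4}$ & $4.8\times10^{-4}$\\
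\hline
\end{tabular}
\caption{Current limits and DUNE ND reach at 95\% C.L., for one chiral coupling at a time. Parton-distribution errors and relative $\nu/\bar\nu$ flux errors are not included in the reach.}
\label{tab:nu}
\end{table}

The chiral results are shown in Tab.~\ref{tab:nu}. For the muon-philic leptoquark of Ref.~\cite{FL}, $\epsilon^{d_R}_{\mu\mu}=|\lambda|^2v^2/4m^2$. The reach in $|\lambda|/m$ is then $0.14$ or $0.18~\text{TeV}^{-1}$ in the two scenarios, whereas the axial limits would give $0.085$ or $0.52~\text{TeV}^{-1}$. The statistical reach is weaker than estimated there, but it is far less sensitive to the normalization.

\section{Constraints from colliders}\label{sec:coll}

\subsection{Drell-Yan amplitudes}

Consider $q'\bar q'\to\ell_\alpha^-\ell_\alpha^+$ with a left-handed lepton current and massless fermions. Let $s,t,u$ be the partonic invariants, with $t=(p_{q'}-p_{\ell^-})^2$. Define $x=-t/s$ for right-handed and $x=-u/s$ for left-handed quarks. Then
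\begin{equation}\label{eq:xs}
\frac{d\sigma}{dx}=\frac{s\,x^2}{12\pi v^4}\,|A(s,x)|^2 ,
\end{equation}
where $A$ is normalized so that the contact term in Eq.~\eqref{eq:L} contributes $\hat\epsilon^{\,q}_{\alpha\alpha}$. Other flavors and helicities do not interfere with this channel and can only add events.

For $s\gg m_Z^2$ the SM amplitude is $A_{\rm SM}=a\,v^2/2s$, with $a=-(g^2T_3^{q'}T_3^\ell+g'^2Y_{q'}Y_\ell)$. For $g^2=0.425$ and $g'^2=0.128$,
\begin{equation}
a=0.117,\ -0.096,\ 0.043,\ -0.021\qquad\text{for}\qquad q'=u_L,\ d_L,\ u_R,\ d_R .
\end{equation}
Summing $a^2$ over all four helicity configurations, including right-handed leptons, gives $\Sigma_u=0.0232$ and $\Sigma_d=0.0119$.

\subsection{Angular averages}

We denote by $\av{\cdots}$ the normalized average over $x$ at fixed $s$ with weight $x^2\mathcal E(x)$, where $\mathcal E\geq0$ is the efficiency. The accepted rate is proportional to $\av{|A|^2}$. The only property of $\mathcal E$ that we need is $\mathcal E(x)=\mathcal E(1-x)$, which holds if the cuts do not distinguish $\ell^+$ from $\ell^-$.

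For a mass $M$, define
\begin{equation}
r=\frac{s}{M^2},\qquad \psi(x)=\frac1{1+rx},\qquad \tilde\psi(x)=\psi(1-x),\qquad \sigma_\psi^2=\Var\psi .
\end{equation}
We will use the inequality
\begin{equation}\label{eq:var}
\Var\bigl[p\,\psi-(1-p)\,\tilde\psi\bigr]\ \geq\ \sigma_\psi^2\qquad(0\le p\le1).
\end{equation}
The function in brackets is $\psi+(1-p)(-\tilde\psi-\psi)$, so it suffices to show that $\Cov(\psi,-\tilde\psi-\psi)\geq0$. For $x<x'$ let
\begin{equation}\label{eq:bb}
b=\psi(x)-\psi(x')=\frac{r(x'-x)}{(1+rx)(1+rx')},\qquad \tilde b=\tilde\psi(x')-\tilde\psi(x).
\end{equation}
The covariance is half the average of $b(\tilde b-b)$ over independent pairs of points. Combine each pair that has $x+x'\geq1$ with its mirror image $(1-x',1-x)$, for which $b$ and $\tilde b$ are interchanged. Up to a common efficiency factor, the two contribute
\begin{equation}
(\tilde b-b)\,\bigl[x^2x'^2\,b-(1-x)^2(1-x')^2\,\tilde b\bigr].
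\end{equation}
Since $x\geq1-x'$ and $x'\geq1-x$, the first factor is non-negative. So is the second, because $x^2/(1+rx)$ is increasing. This proves Eq.~\eqref{eq:var}.

\subsection{LHC data}\label{sec:data}

To be safe against cancellations between channels, we subtract no background. We require only that one channel by itself does not produce more events than the data allow in total.

A channel contributes $\int ds\,n_f(s)\,(2s/v^2)^2\av{|A|^2}$ events to a signal region $s\geq s_0$. Here $n_f\geq0$ contains the luminosity and efficiency for the flavor $f=u,d$ of $q'$. With $N_f=\int ds\,n_f$, the SM yield is $N_{\rm DY}=\Sigma_uN_u+\Sigma_dN_d$. Suppose the total yield is at most $R\,N_{\rm DY}$. Then there is at least one $s\geq s_0$ with $(2s/v^2)^2\av{|A|^2}\le RN_{\rm DY}/N_f$.

For the ratio of $d\bar d$ to $u\bar u$ luminosities we assume the generous range $1/3\le N_d/N_u\le1$. At that value of $s$ we then have
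\begin{equation}\label{eq:Amax}
\av{|A|^2}^{1/2}\le\frac{s_0}{s}A_{\max},\qquad
A_{\max}=\frac{v^2\sqrt R}{2s_0}\times
\begin{cases}\sqrt{\Sigma_u+\Sigma_d}=0.187,& f=u,\\[2pt] \sqrt{3\Sigma_u+\Sigma_d}=0.286,& f=d.\end{cases}
\end{equation}

We use the ATLAS non-resonant search with $139~\text{fb}^{-1}$~\cite{ATLAS}. It has two signal regions per lepton flavor, of which we take the one with the better expected $A_{\max}$. The ratio $R$ is the 95\% C.L.\ Poisson upper limit $N_{95}$ on the total yield, divided by the ATLAS background estimate lowered by one standard deviation:
\begin{center}
\begin{tabular}{cccccccc}
\hline
 & $\sqrt{s_0}$ & observed & background & $N_{95}$ & $R$ & $A_{\max}$ $(u)$ & $A_{\max}$ $(d)$\\
\hline
$ee$ & 2.77 TeV & 2 & $3.1\pm1.1$ & 6.30 & 3.15 & $1.31\times10^{-3}$ & $2.00\times10^{-3}$\\
$\mu\mu$ & 2.07 TeV & 6 & $9.6\pm2.1$ & 11.84 & 1.58 & $1.66\times10^{-3}$ & $2.53\times10^{-3}$\\
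\hline
\end{tabular}
\end{center}
This is a leading-order recast. It identifies the lowered background with $N_{\rm DY}$, neglects heavier initial quarks and mass migration, and takes $\mathcal E$ to be flat for $|\cos\theta|<0.9$ and zero otherwise. These approximations affect only the numerical limits, not the inequalities derived below.

The averages are elementary. With $y=1+rx$ and $0.05<x<0.95$,
\begin{equation}
\int x^2\psi\,dx=\frac{\tfrac12y^2-2y+\ln y}{r^3},\qquad
\int x^2\psi^2\,dx=\frac{y-2\ln y-1/y}{r^3}.
\end{equation}
For $r\to0$ they give $\av\psi\simeq1-0.713\,r$ and $\sigma_\psi\simeq0.184\,r$.

\section{Results for general leptoquark models}\label{sec:models}

\subsection{Scalar and vector leptoquarks}

The multiplets that couple a lepton doublet to a quark are~\cite{BRW,Dorsner}
\begin{center}
\begin{tabular}{cccc}
\hline
quark & scalars & vectors & $\eta$\\
\hline
$d_R$ & $\tilde R_2\,(3,2,\frac16)$ & $V_2\,(\bar3,2,\frac56)$ & $+1$\\[2pt]
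$u_R$ & $R_2\,(3,2,\frac76)$ & $\tilde V_2\,(\bar3,2,-\frac16)$ & $+1$\\[2pt]
$u_L,d_L$ & $S_1\,(\bar3,1,\frac13)$, $S_3\,(\bar3,3,\frac13)$ & $U_1\,(3,1,\frac23)$, $U_3\,(3,3,\frac23)$ & $-1$\\[2pt]
\hline
\end{tabular}
\end{center}
The sign $\eta$ is used below. The first row contains the fields $\Omega$ and $V$ of Ref.~\cite{FL}.

We allow any number of copies of each multiplet, with arbitrary dimension-4 couplings to the SM fermions. They may mix through the Higgs field~\cite{Hirsch} with each other and with further color triplets. We do not include mixing of SM fermions with new fermions. In the broken phase the scalars and vectors have Hermitian mass matrices $\cM_S^2$ and $\cM_V^2$. We denote by $M$ a lower bound on the masses of the eigenstates that couple to charged leptons.

Fix $q$. Collect the scalar couplings to $\nu_\alpha q$ and to $\ell_\alpha q'$ in column vectors $\lambda^\nu_\alpha$ and $\lambda^\ell_\alpha$, and the vector couplings in $g^\nu_\alpha$ and $g^\ell_\alpha$. A Fierz transformation gives the leptoquark contribution\footnote{Depending on the fermion number of the multiplet, $\alpha$ and $\beta$ may be interchanged in either term. This affects none of our bounds.}
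\begin{equation}\label{eq:eps}
\epsilon^q_{\alpha\beta}=\eta\Bigl[\frac{v^2}{4}\lambda_\alpha^{\nu\dagger}\cM_S^{-2}\lambda^\nu_\beta-\frac{v^2}{2}g_\alpha^{\nu\dagger}\cM_V^{-2}g^\nu_\beta\Bigr],
\end{equation}
and the same expression with $\nu\to\ell$ gives $\hat\epsilon$.

For right-handed quarks the scalars are exchanged in the $t$-channel and the vectors in the $u$-channel. For left-handed quarks the roles are reversed. The longitudinal part of the vector propagator drops out for massless fermions. With our definition of $x$, the tree amplitude in both cases is
\begin{equation}\label{eq:A}
A(s,x)=A_0(s)+\eta\bigl[F_S(X)-F_V(Y)\bigr],\qquad X=sx,\quad Y=s(1-x),
\end{equation}
where
\begin{align}
F_S(Q^2)&=\frac{v^2}{4}\lambda^{\ell\dagger}_\alpha(\cM_S^2+Q^2)^{-1}\lambda^\ell_\alpha=\sum_{i\in S}\frac{w_i}{m_i^2+Q^2},\\
F_V(Q^2)&=\frac{v^2}{2}g^{\ell\dagger}_\alpha(\cM_V^2+Q^2)^{-1}g^\ell_\alpha=\sum_{i\in V}\frac{w_i}{m_i^2+Q^2},
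\end{align}
with $w_i\geq0$ and $m_i\geq M$. The term $A_0$ contains the $s$-channel exchange of the photon, the $Z$ and any $Z'$ bosons. It does not depend on $x$.

\subsection{Mass splittings and mixing}\label{sec:split}

The following argument applies to scalars and vectors separately. Let $P$ project on the multiplets listed above for the quark $q$, so that $P\lambda=\lambda$. Label this block of $\cM^2$ by 1 and the rest by 2. On block 1 define
\begin{equation}
\cK(Q^2)=\bigl[P(\cM^2+Q^2)^{-1}P\bigr]^{-1}
=\cM^2_{11}+Q^2-\cM^2_{12}(\cM^2_{22}+Q^2)^{-1}\cM^2_{21}.
\end{equation}
The rotation $U=e^{i\pi T_2}$ commutes with $P$ and takes $\nu q$ to $\ell q'$. Gauge invariance of the couplings thus gives $\lambda^\ell_\alpha=\pm U\lambda^\nu_\alpha$, with a sign independent of $\alpha$. Consequently
\begin{equation}\label{eq:rot}
\lambda^{\nu\dagger}_\alpha\cM^{-2}\lambda^\nu_\beta=\lambda^{\ell\dagger}_\alpha\bigl[U\cK(0)U^\dagger\bigr]^{-1}\lambda^\ell_\beta .
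\end{equation}

We measure isospin breaking by a number $\Delta$ such that, for both spins and in the operator norm,
\begin{equation}\label{eq:Delta}
\|U\cK(0)U^\dagger-\cK(0)\|\le\Delta .
\end{equation}
We assume that all squared masses exceed $\Delta$. For a single doublet, $\Delta$ is the splitting of the squared masses, and a coupling $\kappa|H^\dagger\Omega|^2$ gives $\Delta=|\kappa|v^2/2$. A trilinear Higgs coupling $\mu$ to a state of mass $m$ enters through $\cM^2_{12}$ and contributes at order $\mu^2v^2/m^2$. Thus $\Delta$ is of order $v^2$ times a dimensionless coupling.

For $Q^2\geq-\Delta$ the matrix $\cK$ is positive, and
\begin{equation}
\frac{d\cK}{dQ^2}=1+\cM^2_{12}(\cM^2_{22}+Q^2)^{-2}\cM^2_{21}\geq1 .
\end{equation}
Any Hermitian $\cK'$ with $\|\cK'-\cK(0)\|\le\Delta$ therefore satisfies
$\cK(-\Delta)\le\cK(0)-\Delta\le\cK'\le\cK(0)+\Delta\le\cK(\Delta)$.
Inversion reverses the order of positive matrices, so
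\begin{equation}\label{eq:order}
\cK(\Delta)^{-1}\le\cK'^{-1}\le\cK(-\Delta)^{-1}.
\end{equation}
Taking $\cK'=U\cK(0)U^\dagger$ and using Eqs.~\eqref{eq:eps} and~\eqref{eq:rot}, we find
\begin{equation}\label{eq:sand}
\eta\,\epsilon^q_{\alpha\alpha}=F_S^\nu-F_V^\nu,\qquad F_{S,V}(\Delta)\le F_{S,V}^\nu\le F_{S,V}(-\Delta).
\end{equation}
Each neutrino coupling thus lies within the range of the charged-lepton form factor over $|Q^2|\le\Delta$.

\subsection{Lower bound on the Drell-Yan rate}\label{sec:rate}

Let $A_c=A_0+\epsilon^q_{\alpha\alpha}$. This is the amplitude one would predict by treating the NSI as a dimension-6 contact interaction. Our first result is that, in every model of this class and at every energy,
\begin{equation}\label{eq:main1}
\boxed{\ \av{|A|^2}\ \geq\ \zeta_\pm\,|A_c|^2,\qquad \zeta_\pm=1-\frac{\av{\varphi_\pm}^2}{\av{\varphi_\pm^2}}\ }
\end{equation}
where $\pm$ is the sign of $\eta\,\mathrm{Re}A_c$ and
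\begin{equation}
\varphi_+=\frac{X+\Delta}{X+M^2},\qquad \varphi_-=\frac{Y+\Delta}{Y+M^2}.
\end{equation}
The factors $\zeta_\pm$ do not depend on the couplings or on the number of states.

To derive Eq.~\eqref{eq:main1} we may take $A_0$ to be real, since an imaginary part adds equally to $|A|^2$ and $|A_c|^2$, and $\zeta_\pm\le1$. Suppose first that $\eta A_c>0$. By Eq.~\eqref{eq:sand}, the constant $c=[F_S(-\Delta)-F_S^\nu]+[F_V^\nu-F_V(\Delta)]$ is non-negative. Eq.~\eqref{eq:A} then gives
\begin{equation}\label{eq:dec}
\eta(A_c-A)=-c+\sum_{i\in S}\frac{w_i}{m_i^2-\Delta}\,\frac{X+\Delta}{X+m_i^2}
-\sum_{i\in V}\frac{w_i}{m_i^2+\Delta}\,\frac{Y-\Delta}{Y+m_i^2}.
\end{equation}

We claim that $h(x)=\eta(A_c-A)/\varphi_+$ is non-decreasing on $0<x<1$, and check this term by term.
\begin{itemize}
\item The function $\varphi_+$ is positive and increasing, so $-c/\varphi_+$ is non-decreasing.
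\item Each scalar term becomes a non-negative multiple of $(X+M^2)/(X+m_i^2)$, which is non-decreasing because $m_i\geq M$.
\item For a vector term we need $(Y-\Delta)/[(Y+m_i^2)\varphi_+]$ to be non-increasing in $X$, with $Y=s-X$. Differentiating, this is the condition
\begin{equation}
(\Delta-Y)(M^2-\Delta)(m_i^2+Y)\le(X+\Delta)(X+M^2)(m_i^2+\Delta).
\end{equation}
For $Y\geq\Delta$ the left side is not positive. For $Y<\Delta$ the inequality holds factor by factor.
\end{itemize}

Now let $f=1-k\varphi_+$ with $k=\av{\varphi_+}/\av{\varphi_+^2}$. Then $\av{f\varphi_+}=0$ and $\av f=\av{f^2}=\zeta_+$. The function $f$ changes sign once, from positive to negative, at some $x_0\in(0,1)$. As in Chebyshev's integral inequality,
\begin{equation}
\av{f\varphi_+h}=\av{f\varphi_+\,[h-h(x_0)]}\le0 .
\end{equation}
Since $\eta A=|A_c|-\varphi_+h$, it follows that $\av{f\,\eta A}\geq\zeta_+|A_c|$. The Cauchy-Schwarz inequality gives $\zeta_+\av{A^2}\geq\zeta_+^2A_c^2$, which is Eq.~\eqref{eq:main1}. The case $\eta A_c<0$ follows by exchanging $S\leftrightarrow V$, $X\leftrightarrow Y$ and $\eta\to-\eta$.

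The constant cannot be improved for this class of models. Take $M^2>2\Delta$ and one scalar doublet whose components have squared masses $M^2$ and $M^2-\Delta$, the lighter one coupling to the neutrino. Then $h$ is constant, and the coupling can be chosen so that $h=k|A_c|$. A second, very heavy scalar or vector adds the same constant to $A$ and $A_c$, and brings $\epsilon$ to the required value. In the limit of large mass for this state, $A\propto f$ and equality holds. A vector doublet of mass $M$ does the same for $\zeta_-$.

In terms of the averages of section~\ref{sec:coll},
\begin{equation}\label{eq:zeta}
\frac1{\zeta_+}=1+\frac1{\sigma_\psi^2}\Bigl(\frac{M^2}{M^2-\Delta}-\av\psi\Bigr)^2,
\end{equation}
and $\zeta_-$ is obtained with $\psi\to\tilde\psi$. The weight favors $x>1/2$, so $\av{\tilde\psi}\geq\av\psi$. Together with Eq.~\eqref{eq:var} at $p=0$, this shows that $\zeta_-\geq\zeta_+$. For $\Delta\ll s\ll M^2$ and full acceptance, $\varphi_+\propto x$ and $\varphi_-\propto1-x$, so that
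\begin{equation}
\zeta_+=1-\frac{(3/4)^2}{3/5}=\frac1{16},\qquad \zeta_-=1-\frac{(1/4)^2}{1/10}=\frac38 .
\end{equation}
For heavy leptoquarks, an upper limit on the rate in one channel therefore loses at most a factor of 4 in $|A_c|$, however the model is tuned.

\subsection{Comparison with neutrino experiments}

Eq.~\eqref{eq:Amax} holds at an unknown $s\geq s_0$, so we need the energy dependence of $\zeta_+$. It is the minimum over $x_0$ of $\av{[1-\varphi_+(x)/\varphi_+(x_0)]^2}$, and
\begin{equation}
s\Bigl[1-\frac{\varphi_+(x)}{\varphi_+(x_0)}\Bigr]=(M^2-\Delta)(x_0-x)\,\frac{s}{sx_0+\Delta}\,\frac{s}{sx+M^2}
\end{equation}
grows in magnitude with $s$. At fixed $\mathcal E$, the product $s^2\zeta_+$ is therefore non-decreasing, and the same is true of $s^2\zeta_-$. The weakest case is $s=s_0$. For $A_0=A_{\rm SM}$ we obtain
\begin{equation}\label{eq:epsmax}
|\epsilon^q_{\alpha\alpha}|\le|A_{\rm SM}(s_0)|+A_{\max}/\sqrt{\zeta_+(s_0)} .
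\end{equation}

\begin{table}[t]
\centering
\small
\begin{tabular}{ccccc|cc|cc}
\hline
 & & & & & \multicolumn{2}{c|}{$|\epsilon^q_{\alpha\alpha}|$} & \multicolumn{2}{c}{$D_\alpha\geq|\epsilon^q_{\alpha\alpha}-\hat\epsilon^{\,q}_{\alpha\alpha}|$}\\
$\alpha$ & $M$ & $\av\psi$ & $\sigma_\psi$ & $\zeta_+^{-1/2}$ & $u_R,d_L$ & $d_R,u_L$ & $u_R,d_L$ & $d_R,u_L$\\
\hline
$e$ & 1 TeV & 0.166 & 0.0547 & 16.4 & 0.022 & 0.033 & $1.5\times10^{-3}$ & $2.4\times10^{-3}$\\
$e$ & 2 TeV & 0.434 & 0.0793 & 7.4 & 0.010 & 0.015 & $2.5\times10^{-4}$ & $3.9\times10^{-4}$\\
$e$ & $\infty$ & & & 4.0 & 0.0058 & 0.0085 & $0.6\times10^{-4}$ & $0.9\times10^{-4}$\\
\hline
$\mu$ & 1 TeV & 0.260 & 0.0698 & 11.6 & 0.020 & 0.030 & $1.5\times10^{-3}$ & $2.3\times10^{-3}$\\
$\mu$ & 2 TeV & 0.575 & 0.0734 & 6.1 & 0.011 & 0.016 & $3.5\times10^{-4}$ & $5.3\times10^{-4}$\\
$\mu$ & $\infty$ & & & 4.1 & 0.0076 & 0.011 & $1.3\times10^{-4}$ & $1.9\times10^{-4}$\\
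\hline
\end{tabular}
\caption{Upper limits (95\% C.L.) for any set of leptoquarks heavier than $M$, with $\Delta=v^2$, from Eqs.~\eqref{eq:epsmax} and~\eqref{eq:Dmax}. Columns are labeled by the quark $q$ in the NSI. The larger of the two values of $|A_{\rm SM}|$ is used in each column.}
\label{tab:res}
\end{table}

The results are given in Tab.~\ref{tab:res}. Unlike the entries of Tab.~\ref{tab:nu}, each holds with all other couplings left free.

For electron neutrinos, the limit on each chiral coupling is below the oscillation and coherent scattering bounds, even for $M=1$~TeV. For muon neutrinos and $M=2$~TeV one has $\av{\tilde\psi}=0.781$, $(\Var\tilde\psi)^{1/2}=0.108$ and $\zeta_-^{-1/2}=2.4$. This gives
\begin{equation}
-0.007<\epsilon^{d_R}_{\mu\mu}<0.016 ,
\end{equation}
which lies inside the NuTeV range for any number of $\Omega$ and $V$ fields. For the other muon couplings, the single-coupling NuTeV ranges remain narrower than the limits in the table.

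\section{NSIs from dimension-8 operators}\label{sec:dim8}

The difference $\epsilon-\hat\epsilon$ starts at dimension 8, and it is what allows NSIs to avoid low-energy constraints from charged leptons. It is bounded much more strongly than $\epsilon$ itself. Define
\begin{equation}
D_\alpha=D_\alpha^S+D_\alpha^V,\qquad
D_\alpha^{S,V}=F_{S,V}(-\Delta)-F_{S,V}(0)=\sum_{i\in S,V}\frac{w_i\,\Delta}{m_i^2(m_i^2-\Delta)} .
\end{equation}
Our second result is that the leptoquark contributions obey, for all $\alpha,\beta$ and for an arbitrary complex $A_0(s)$,
\begin{equation}\label{eq:main2}
\boxed{\ |\epsilon^q_{\alpha\beta}-\hat\epsilon^{\,q}_{\alpha\beta}|\le\sqrt{D_\alpha D_\beta},\qquad
D_\alpha\le\frac{\Delta}{M^2-\Delta}\,\frac{\av{|A|^2}^{1/2}}{\sigma_\psi}\ }
\end{equation}
where $A$ is the flavor-conserving amplitude for $q'\bar q'\to\ell_\alpha^-\ell_\alpha^+$ at any energy.

For the first inequality, consider one spin and let
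\begin{equation}
E=\cK(-\Delta)^{-1}-\cK(0)^{-1}=\Delta\,P\bigl[\cM^2(\cM^2-\Delta)\bigr]^{-1}P .
\end{equation}
Since $\cK(0)^{-1}-\cK(\Delta)^{-1}=\Delta\,P[\cM^2(\cM^2+\Delta)]^{-1}P\le E$, Eq.~\eqref{eq:order} implies
\begin{equation}
-E\le\cK'^{-1}-\cK(0)^{-1}\le E .
\end{equation}
Hence $E^{-1/2}[\cK'^{-1}-\cK(0)^{-1}]E^{-1/2}$ has norm at most one, and
\begin{equation}
\bigl|\lambda^{\ell\dagger}_\alpha[\cK'^{-1}-\cK(0)^{-1}]\lambda^\ell_\beta\bigr|^2\le(\lambda^{\ell\dagger}_\alpha E\lambda^\ell_\alpha)(\lambda^{\ell\dagger}_\beta E\lambda^\ell_\beta).
\end{equation}
With $\cK'=U\cK(0)U^\dagger$, the two spins together give
$|\epsilon-\hat\epsilon|\le(D^S_\alpha D^S_\beta)^{1/2}+(D^V_\alpha D^V_\beta)^{1/2}\le(D_\alpha D_\beta)^{1/2}$.

For the second inequality, compare two angles $x<x'$. The term $A_0$ cancels, and
\begin{equation}
\eta\bigl[A(x)-A(x')\bigr]=s(x'-x)\Bigl[\sum_{i\in S}\frac{w_i}{(m_i^2+X)(m_i^2+X')}+\sum_{i\in V}\frac{w_i}{(m_i^2+Y)(m_i^2+Y')}\Bigr].
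\end{equation}
All terms now have the same sign. The ratio $m^2(m^2-\Delta)/[(m^2+X)(m^2+X')]$ increases with $m^2$, so it is smallest at $m=M$, and likewise with $X,X'\to Y,Y'$. In the notation of Eq.~\eqref{eq:bb},
\begin{equation}
\eta\bigl[A(x)-A(x')\bigr]\geq\frac{M^2-\Delta}{\Delta}\bigl(D^S_\alpha\,b+D^V_\alpha\,\tilde b\bigr)\geq0 .
\end{equation}
We square this, average over pairs of angles, and apply Eq.~\eqref{eq:var} with $p=D^S_\alpha/D_\alpha$:
\begin{equation}
\av{|A|^2}\geq\Var A\geq\Bigl(\frac{M^2-\Delta}{\Delta}\Bigr)^2\Var\bigl[D_\alpha^S\psi-D_\alpha^V\tilde\psi\bigr]
\geq\Bigl(\frac{M^2-\Delta}{\Delta}\Bigr)^2D_\alpha^2\,\sigma_\psi^2 .
\end{equation}
This completes the derivation. For $\alpha=\beta$, the split doublet of section~\ref{sec:rate} saturates every step if the constant term is chosen so that $\av A=0$. The constant is thus again optimal.

For heavy states and full acceptance, $\sigma_\psi=r\sqrt{3/80}$ and the mass drops out:
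\begin{equation}
D_\alpha\le\sqrt{\frac{80}{3}}\;\frac{\Delta}{s}\,\av{|A|^2}^{1/2}.
\end{equation}
This turns the power-counting estimate of Ref.~\cite{DS} into an inequality. The LHC gains because it probes the same propagators at $Q^2\sim s$, whereas the Higgs field shifts them only by $\Delta\sim v^2$.

By Eq.~\eqref{eq:bb}, $s\,\sigma_\psi$ is non-decreasing in $s$. Eq.~\eqref{eq:Amax} therefore gives
\begin{equation}\label{eq:Dmax}
D_\alpha\le\frac{\Delta}{M^2-\Delta}\,\frac{A_{\max}}{\sigma_\psi(s_0)} ,
\end{equation}
which is evaluated in the last two columns of Tab.~\ref{tab:res}.

For $M=2$~TeV and $\Delta=v^2$, the limits lie between $2.5\times10^{-4}$ and $5.3\times10^{-4}$. They are about two orders of magnitude below the neutrino limits for $\nu_e$, at least seven times below NuTeV for $\nu_\mu$, and more than an order of magnitude below the mono-jet bounds. They are comparable to the DUNE ND reach with free normalization, and for $M\to\infty$ they surpass it for all four couplings. For a quartic coupling as large as $4\pi$, that is $\Delta=2\pi v^2$, the limits at $M=2$~TeV weaken by a factor of 7.

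Eq.~\eqref{eq:main2} also covers flavor-changing NSIs, where $\hat\epsilon$ is tightly constrained by charged-lepton flavor violation. For $M=2$~TeV and $\Delta=v^2$ it gives $|\epsilon^q_{e\mu}-\hat\epsilon^{\,q}_{e\mu}|\lesssim5\times10^{-4}$. The inequalities apply equally to $\tau$ leptons, but we have not recast the di-tau data~\cite{CMS}. As an illustration, $R=2$ at $\sqrt{s_0}=1$~TeV would give $D_\tau\lesssim0.011$ for $M=1$~TeV.

One may instead define a dimension-8 model by requiring that the dimension-6 coefficient vanish. Choose $\Delta$ large enough to also bound the difference between $\cK(0)$ and its value at $v=0$, and use the latter as $\cK'$. The same argument gives $|\hat\epsilon^{\,q}_{\alpha\beta}|\le\sqrt{D_\alpha D_\beta}$, and hence $|\epsilon^q_{\alpha\beta}|\le2\sqrt{D_\alpha D_\beta}$. In the two-leptoquark model of Ref.~\cite{FL} the Higgs field enters only through $H^\dagger H$. Then $\epsilon=\hat\epsilon$ and the factor of 2 is absent. That model, and its extensions to any number of fields, thus obey $|\epsilon^{d_R}_{\mu\mu}|\lesssim5.3\times10^{-4}$ for $M\geq2$~TeV and mass shifts up to $v^2$.

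The restriction to leptoquarks as the source of the NSI cannot be dropped. To see this, take real singlet vectors $B_1,B_2$ and a triplet $W'^a$ with a common mass $M$, in the spirit of the constructions of Ref.~\cite{Gavela}. With $\mathcal V_\mu=(B_{1\mu}+\sigma^aW'^a_\mu)/\sqrt2$, let
\begin{equation}
\cL\supset-g_L\,\bar L_\alpha\gamma^\mu\mathcal V_\mu L_\alpha-g_q\,B_{2\mu}\,\bar d_R\gamma^\mu d_R+\xi\,B_2^\mu\,\tilde H^\dagger\mathcal V_\mu\tilde H .
\end{equation}
The field $B_2$ mixes only with $(B_1+W'^3)/\sqrt2$, which couples only to neutrinos. One finds
\begin{equation}
\epsilon^{d_R}_{\alpha\alpha}=-\frac{g_Lg_q\,\xi\,v^4}{4M^4-\xi^2v^4},
\end{equation}
while the tree-level Drell-Yan amplitudes equal those of the SM at all energies. Such a tuned model has to be tested with other processes, such as di-jets and mono-jets.

\section{Summary}\label{sec:summ}

We have extended the comparison between neutrino experiments and colliders from single mediators to all tree-level models of scalar and vector leptoquarks. The main results are as follows.
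\begin{itemize}
\item[a)] The Drell-Yan rate in each channel is at least $\zeta_\pm$ times the contact-interaction prediction, Eq.~\eqref{eq:main1}. For heavy states $\zeta_+=1/16$ and $\zeta_-=3/8$. With all couplings free and $\Delta\le v^2$, LHC data limit each chiral $\epsilon_{ee}$ more strongly than the neutrino data of section~\ref{sec:nu} for masses above 1~TeV. The same holds for $\epsilon^{d_R}_{\mu\mu}$ for masses above 2~TeV.
\item[b)] The part of the NSI that is not shared by charged leptons is bounded by Eq.~\eqref{eq:main2}, whatever neutral bosons are present. For masses above 2~TeV and $\Delta\le v^2$ it is at most about $5\times10^{-4}$ for $\nu_e$ and $\nu_\mu$. Leptoquarks therefore cannot generate large NSIs for these flavors through dimension-8 operators.
\item[c)] For the muon-philic leptoquark, the idealized DUNE ND reach is $\epsilon^{d_R}_{\mu\mu}\approx(2.9$--$4.8)\times10^{-4}$, depending on the normalization error. This replaces the range $(1.1$--$41)\times10^{-4}$ obtained from axial NSIs.
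\end{itemize}

The two inequalities are exact at tree level and have optimal constants. The numerical limits rest on the approximations of section~\ref{sec:data}, and radiative corrections are not included. Our general bound on the full $\epsilon_{\mu\mu}$ does not reach the DUNE sensitivity, so the muon-philic exception of Ref.~\cite{FL} remains open. We have not revisited the heavy neutral lepton exception. Since we used only one event count per lepton flavor, a fit to the measured mass and angular distributions should tighten the limits in Tab.~\ref{tab:res}.

\end{document}
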